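# Uniqueness, non-uniqueness and finite-time extinction for the Kobayashi–Warren–Carter system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy-dissipative solutions of the Kobayashi–Warren–Carter system constructed by Moll, Shirakawa and Watanabe, with no regularization of the total variation. If the two mobilities are proportional, solutions are unique for all admissible data in every dimension. For general mobilities they are unique under a scale-invariant condition on the initial orientation, which holds for all planar BV data. Without this condition uniqueness can fail, even for finite-energy data when $N\ge3$. We also prove that every solution regularizes instantly, satisfies the energy identity, and has constant orientation after a finite time.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain. The Kobayashi–Warren–Carter (KWC) system of grain boundary motion [12] is
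$$\eta_t-\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0,\qquad \alpha_0(\eta)\theta_t=\operatorname{div}\Big(\alpha(\eta)\frac{D\theta}{|D\theta|}\Big),$$
with homogeneous Neumann conditions. Its energy is
$$\mathcal F(\eta,\theta)=\int_\Omega\Big(\tfrac12|\nabla\eta|^2+\hat g(\eta)\Big)dx+\int_\Omega\alpha(\eta)\,d|D\theta| .$$
We make the assumptions of [15]:

- $g$ is locally Lipschitz, $g(0)\le0\le g(1)$, and $g$ has a primitive $\hat g\ge0$.
- $\alpha_0$ is locally Lipschitz, $\alpha\in C^2$ is convex, and $\alpha'(0)=0$.
- $\alpha$ and $\alpha_0$ are bounded below by a positive constant.

The degenerate case $\alpha(0)=0$ is not treated here.

Fix $M\ge1$ and put $\mathcal W=H^1(\Omega)\cap L^\infty(\Omega)$. A *solution* is a pair $u=(\eta,\theta)$ with $0\le\eta\le1$, $|\theta|\le M$,
$$u\in C([0,\infty);L^2)\cap W^{1,2}_{\rm loc}((0,\infty);L^2),\qquad \mathcal F(u)\in L^1_{\rm loc}[0,\infty)\cap L^\infty_{\rm loc}(0,\infty),$$
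such that for a.e. $t$
$$\int\big((\eta_t+g(\eta))\varphi+\nabla\eta\cdot\nabla\varphi\big)+\int\varphi\,\alpha'(\eta)\,d|D\theta|=0\quad\text{for all }\varphi\in\mathcal W,\tag{1.1}$$
$$\int\alpha_0(\eta)\theta_t(\theta-f)+\int\alpha(\eta)\,d|D\theta|\le\int\alpha(\eta)\,d|Df|\quad\text{for all }f\in BV\cap L^2.\tag{1.2}$$
A datum $u_0=(\eta_0,\theta_0)$ is *admissible* if $0\le\eta_0\le1$ and $|\theta_0|\le M$.

### Previous results

Moll and Shirakawa [14] proved existence for finite-energy data. Moll, Shirakawa and Watanabe [15] proved that every admissible datum has an *energy-dissipative solution*. This is a solution with $|\theta|\le\|\theta_0\|_\infty$ whose energy agrees a.e. with a nonincreasing function. They also showed that its $\omega$-limit points are steady states with constant $\theta$. We use their existence theorem.

Uniqueness has been proved in the following settings:

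- with an additional term $\nu\Delta\theta$, in one dimension [11] or with $\alpha_0$ independent of $\eta$ [3];
- for pseudo-parabolic versions of the system [4, 5];
- for a parabolic KWC-type system with $\eta$-dependent mobility, for smooth data and strong solutions [13].

These results concern Sobolev-regular orientations. To my knowledge, uniqueness of the BV solutions of [14, 15] was open even for constant $\alpha_0$; see also the introduction of [8].

### New results

For $\theta_0\in BV(\Omega)$ put
$$\Theta(\theta_0)=\limsup_{r\to0}\ \sup_x\ r^{2-N}|D\theta_0|(B_r(x)\cap\Omega).$$
The constants $\varepsilon_*$, $C$, $T_*$ below depend only on $\Omega,\hat g,\alpha,\alpha_0,M$.

**Theorem 1 (uniqueness).** There is $\varepsilon_*>0$ such that an admissible datum $u_0$ has exactly one solution $u$ in each of the following cases:

1. $\alpha_0/\alpha$ is constant on $[0,1]$;
2. $\theta_0\in BV(\Omega)$ and $\Theta(\theta_0)<\varepsilon_*$.

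In these cases, solutions whose data converge to $u_0$ in $L^2$ converge to $u$ in $C_{\rm loc}([0,\infty);L^2)$. For arbitrary mobilities and data, two solutions that agree at a positive time agree at all later times.

Case 1 contains the standard choice $\alpha_0=\alpha=\eta^2+\delta$. In case 2, $\Theta(\theta_0)=0$ if $\theta_0$ is constant on each of finitely many Lipschitz grains. When $N=2$, we have $\Theta(\theta_0)=0$ for *every* $\theta_0\in BV$, because $|D\theta_0|$ is a finite measure without atoms.

**Theorem 2 (non-uniqueness).** Let $g(\eta)=\eta-1$, $\alpha(\eta)=1+\eta^2$ and $\eta_0\equiv1$. For every $\Omega$ there are a smooth $\alpha_0$ satisfying the assumptions and a function $\theta_0$ with $|\theta_0|\le1$ such that $(\eta_0,\theta_0)$ has two distinct energy-dissipative solutions. If $N\ge3$, one can take $\theta_0\in W^{1,1}(\Omega)$ with $\Theta(\theta_0)<\infty$.

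Thus, under the assumptions of [15], uniqueness holds for all mobilities and all finite-energy data if and only if $N=2$. Smallness of $\Theta$ cannot be replaced by finiteness.

**Theorem 3 (regularity and energy identity).** Every solution satisfies
$$|D\theta(t)|(B_r(x)\cap\Omega)\le C\big(r^{N-1}+r^N/t\big)\qquad(t>0,\ r\le1)$$
and $|\eta_t|\le C(1+1/t)$ a.e. The functions $\theta_t,\nabla\eta,\nabla\eta_t$ belong to $L^p((s,T)\times\Omega)$ for all $p<\infty$ and $0<s<T$. For all $0\le s<t$,
$$\mathcal F(u(t))+\int_s^t\!\!\int_\Omega\big(\eta_t^2+\alpha_0(\eta)\theta_t^2\big)=\mathcal F(u(s)).\tag{1.3}$$

**Theorem 4 (extinction).** There is $T_*<\infty$ such that, for every solution, $\theta$ equals a single constant on $[T_*,\infty)\times\Omega$.

After time $T_*$ the system is therefore $\eta_t-\Delta\eta+g(\eta)=0$. For $g(\eta)=\eta-1$ this gives $\|\eta(t)-1\|_\infty\le e^{T_*-t}$.

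The proofs use several classical ideas: the calibrating field of the total variation flow [2], its extinction mechanism [1], the complete accretivity and homogeneity arguments of Bénilan and Crandall [6], and a splitting in the style of Hedberg's inequality.

**Notation.** We write
$$v=\theta_t,\quad w=\eta_t,\quad\mu=|D\theta|,\quad m=\alpha_0(\eta),\quad b=\frac{\alpha_0(\eta)}{\alpha(\eta)},\quad\ell=\log\alpha(\eta),$$
$$H=1+|v|+|\nabla\eta|,\qquad U=H+|w|.$$
Let $\bar b$ and $\Lambda$ be the maximum and the Lipschitz constant of $\alpha_0/\alpha$ on $[0,1]$. Balls are intersected with $\Omega$, and $\mu(t,B)$ is the mass of $B$ at time $t$. Constants $c,C>0$ depend only on $\Omega,\hat g,\alpha,\alpha_0,M$ and on integrability exponents. The symbol $L^p_{\rm loc}$ means $L^p(J\times\Omega)$ for all compact $J\subset(0,\infty)$.

## 2. Changing the weight in the total variation

We use the following facts, recorded in [15, §1 and Remark 4.1]. Functions in $\mathcal W$ are integrated against $|Df|$ through their precise representatives. For $0\le\beta\in\mathcal W$, the map $f\mapsto\int\beta\,d|Df|$ is $L^2$-lower semicontinuous on $BV\cap L^2$ and is continuous along smooth strict approximations. The energy $\mathcal F$ is $L^2$-lower semicontinuous on admissible pairs.

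**Lemma 2.1.** For each solution there is a measurable field $z$ with $|z|\le1$ such that the following holds for a.e. $t$. For $\beta\in\mathcal W$ set
$$\operatorname{div}(\beta z):=\beta bv+z\cdot(\nabla\beta-\beta\nabla\ell)\in L^2(\Omega).$$
If $\beta\ge0$ and $f\in BV\cap L^2$, then
$$-\int f\operatorname{div}(\beta z)\le\int\beta\,d|Df|,\tag{2.1}$$
with equality when $f=h(\theta)$ and $h$ is nondecreasing and Lipschitz.

*Proof.* Taking $f=\theta\pm\varphi$ in (1.2) gives $|\int mv\varphi|\le\int\alpha(\eta)|\nabla\varphi|$ for smooth $\varphi$. The Hahn–Banach theorem in space-time $L^1$ yields $z$ with $|z|\le1$ and
$$\int\alpha(\eta)z\cdot\nabla\varphi=-\int mv\varphi\qquad\text{for all }\varphi\in H^1\text{ and a.e. }t.$$
Testing with $\beta f/\alpha(\eta)$ proves (2.1) for smooth $f$. Strict approximation proves it in general.

By (1.2) with $f=0$, equality holds for $(\beta,f)=(\alpha(\eta),\theta)$. The defect in (2.1) is nonnegative and linear in $\beta$. Each $\beta$ is bounded by a multiple of $\alpha(\eta)$, so the defect vanishes for $f=\theta$ and all $\beta\ge0$.

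If $0\le h'\le1$, the coarea formula gives $|Dh(\theta)|+|D(\theta-h(\theta))|=|D\theta|$. The defects of $h(\theta)$ and $\theta-h(\theta)$ therefore sum to zero, and both vanish. ∎

For $\beta\ge0$ the lemma gives
$$\int\beta\,d\mu\le\int\beta\,d|Df|-\int(\theta-f)\operatorname{div}(\beta z).\tag{2.2}$$
Let subscripts $1,2$ denote two time slices, of the same or of different solutions, at which the lemma holds. Splitting an arbitrary $\beta\in\mathcal W$ into positive and negative parts, we obtain
$$\begin{aligned}\int|\beta|\,d\mu&\le C\int(|\nabla\beta|+|\beta|H),\\ \Big|\int\beta\,d(\mu_1-\mu_2)\Big|&\le C\int|\theta_1-\theta_2|\big(|\nabla\beta|+|\beta|(H_1+H_2)\big).\end{aligned}\tag{2.3}$$
Moreover, for $\beta\ge0$ and nondecreasing Lipschitz functions $\phi,h$,
$$\int\phi\big(h(\theta_1)-h(\theta_2)\big)\big(\operatorname{div}(\beta z_1)-\operatorname{div}(\beta z_2)\big)\le0.\tag{2.4}$$
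To prove (2.4), assume $\phi'\le1$ and put $f_i=h(\theta_i)$, $k=\phi(f_1-f_2)$. Then
$$\int\beta\,d|D(f_1-k)|+\int\beta\,d|D(f_2+k)|\le\int\beta\,d|Df_1|+\int\beta\,d|Df_2|.$$
For smooth $f_i$ this follows from convexity of the norm. The general case follows by strict approximation and lower semicontinuity. Now apply (2.1) on the left and its equality case on the right.

**Lemma 2.2.** Let $r\le1$, $1_{B_r(x)}\le\zeta\le1_{B_{2r}(x)}$ and $|\nabla\zeta|\le1/r$. Put
$$Y(t)=\int\zeta^2d\mu(t),\qquad S(t)=r^{N-2}+\int\zeta^2|\nabla\eta|^2.$$
Then $Y\in W^{1,1}_{\rm loc}(0,\infty)$, and for $f\in BV$ with $|f|\le M$,
$$\frac d{dt}\int\zeta^2\eta^2+S\le Cr^{N-2},\qquad\int_0^tS\le C(r^N+tr^{N-2}),\tag{2.5}$$
$$\frac12\frac d{dt}\int\zeta^2(\theta-f)^2+\frac Y{\bar b}\le C\int\zeta^2d|Df|+Cr^{N/2}S^{1/2},\tag{2.6}$$
$$Y'+\frac12\int\zeta^2bv^2\le CS.\tag{2.7}$$
These inequalities also hold with $\zeta\equiv1$ and $r=1$. Furthermore, with $c_N$ depending only on $N$,
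$$\begin{aligned}\int_0^{r^2}\mu(t,B_r(x))\,dt&\le c_N\bar bM^2r^N+Cr^{N+1},\\ \mu(t,B_r(x))&\le c_N\bar bM^2\,r^N/t+Cr^{N-1}\qquad(t>0).\end{aligned}\tag{2.8}$$

*Proof.* For (2.5), test (1.1) with $\zeta^2\eta$ and use $\eta\alpha'(\eta)\ge0$. For (2.6), take $\beta=\zeta^2/b$ in (2.2).

Next take $\beta=\zeta^2$ and $f=\theta(t\pm h)$ in (2.2), divide by $h$, and let $h\downarrow0$. The two signs give, in distributions,
$$Y'=-\int v\operatorname{div}(\zeta^2z)=-\int\zeta^2bv^2-\int vz\cdot(\nabla\zeta^2-\zeta^2\nabla\ell).$$
Young's inequality gives (2.7).

The first bound in (2.8) follows from (2.5) and from (2.6) with $f=0$. For the second, put $V=\bar bM^2(4r)^N$. The identity $Y=-\int\theta\operatorname{div}(\zeta^2z)$ implies
$$Y^2\le2V\int\zeta^2bv^2+Cr^NS.$$
Hence $Y'+Y^2/(4V)\le C_0S$ for some constant $C_0$. By (2.5), the function $\hat Y=Y+C_0\int\zeta^2\eta^2$ satisfies
$$\hat Y'+\hat Y^2/(8V)\le Cr^{N-2}.$$
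ODE comparison gives $\hat Y\le8V/t+Cr^{N-1}$ a.e. Lower semicontinuity extends the bound on $Y$ to every $t>0$. ∎

**Proof of the energy identity (1.3).** Let $\tilde u$ be admissible with finite energy. Convexity of $\alpha$, equation (1.1), and (2.2) with $\beta=\alpha(\tilde\eta)$ give, for a.e. $t$,
$$\mathcal F(\tilde u)-\mathcal F(u)\ge-\int w(\tilde\eta-\eta)-C\|\tilde\eta-\eta\|_2^2-\int(\tilde\theta-\theta)\operatorname{div}(\alpha(\tilde\eta)z).\tag{2.9}$$
Take $\tilde u=u(t\pm h)$ and divide by $h$. By continuity of translations, $\operatorname{div}(\alpha(\eta(t\pm h))z(t))\to mv$ in $L^2_{\rm loc}$. So $\mathcal F(u)$ agrees a.e. with a locally absolutely continuous function $J$ on $(0,\infty)$, and $J'=-\int(w^2+mv^2)$.

It suffices to prove $J(0+)=\mathcal F(u_0)$, since this can then be applied to every time shift of $u$. Lower semicontinuity gives $J(0+)\ge\mathcal F(u_0)$, so assume $\mathcal F(u_0)<\infty$. In the rest of this proof, constants may depend on $u_0$.

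Test (1.1) with $\eta-\eta_0$ and add a large multiple of (2.6) with $\zeta=1$, $f=\theta_0$. This gives $\int_0^t(\|\nabla\eta\|_2^2+\mu(\Omega))\le Ct$. Hence $J(0+)<\infty$ and $u_t\in L^2(0,1;L^2)$. Now (2.9) with $\tilde u=u_0$ gives
$$J(t)\le\mathcal F(u_0)+C\sqrt t\,(1+\|u_t(t)\|_2)\quad\text{for a.e. }t<1.$$
The last term has essential lower limit zero as $t\downarrow0$. ∎

## 3. Regularity

### 3.1. The equation for $\eta_t$

Let $P_\tau$ be the Neumann heat semigroup and $\Gamma$ its symmetric kernel. We use two standard facts [7, 9, 10]. First, for $\tau\le8$ and with constants depending only on $\Omega$,
$$\Gamma+\tau^{1/2}|\nabla\Gamma|+\tau|\Delta\Gamma|\le C\tau^{-N/2}e^{-c|x-y|^2/\tau},\qquad\Gamma\ge c\,\tau^{-N/2}e^{-C|x-y|^2/\tau}.$$
Second, the map $F\mapsto\nabla\int_0^tP_{t-s}\operatorname{div}F(s)\,ds$ is bounded on $L^p((0,8)\times\Omega)$ for $1<p<\infty$ (maximal regularity). Here $\operatorname{div}F$ is the functional $\varphi\mapsto-\int F\cdot\nabla\varphi$ on $C^\infty(\overline\Omega)$.

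Covering $\Omega$ by balls of radius $\sqrt\tau$ and using (2.8), we get
$$\|P_\tau\mu(s)\|_\infty\le c_\Omega\bar bM^2/s+C\tau^{-1/2}\qquad(\tau\le1).\tag{3.1}$$
Let $\nu=g(\eta)+\alpha'(\eta)\mu$ and $\tau\le R^2\le1$. Then $\|P_\tau\nu(s)\|_\infty\le CR^{-1}\tau^{-1/2}$ for $s\ge R^2$. By (1.1) and Duhamel's formula,
$$P_\tau w(s)=\Delta P_{\tau+R^2}\eta(s-R^2)-\int_0^{R^2}\Delta P_{\tau+\sigma}\nu(s-\sigma)\,d\sigma-P_\tau\nu(s).$$
For $s\ge2R^2$ the integrand is bounded by $CR^{-1}(\tau+\sigma)^{-3/2}$. Therefore
$$\|P_\tau w(s)\|_\infty\le CR^{-1}\tau^{-1/2}\qquad(\tau\le R^2\le1,\ \text{a.e. }s\ge2R^2).\tag{3.2}$$

Given $R\le1$ and $t\ge8R^2$, put $I_k=(t-kR^2,t)$ for $k\le5$, and define
$$\|f\|_{p,k}=\Big(R^{-2}\!\int_{I_k}\!\int_\Omega|f|^p\Big)^{1/p},\qquad[f]_{p,k}=\sup_x\Big(R^{-N-2}\!\int_{I_k}\!\int_{B_R(x)}|f|^p\Big)^{1/p}.$$
These norms satisfy $c\|f\|_{p,k}\le[f]_{p,k}\le R^{-N/p}\|f\|_{p,k}$.

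Let $y,\nabla y,A,B\in L^1_{\rm loc}$ with $A,B\ge0$. We write $y\prec(A,B)$ if
$$\Big|\iint(-y\varphi_t+\nabla y\cdot\nabla\varphi)\Big|\le C\iint\big((A+|\nabla y|)|\varphi|+B|\nabla\varphi|\big)$$
for all $\varphi\in C_c^\infty((0,\infty)\times\overline\Omega)$. By Hahn–Banach, this means that
$$y_t-\Delta y=\xi\cdot\nabla y+f+\operatorname{div}F,\qquad|\xi|\le C,\quad|f|\le CA,\quad|F|\le CB.$$

**Lemma 3.1.** Suppose $y\prec(A,B)$, $1<p<\infty$, $1\le r\le p$ and $\lambda:=\frac1r-\frac1p<\frac1{N+2}$. Then
$$\|\nabla y\|_{p,4}\le CR^{1-N\lambda}\big\|A+R^{-2}|y|\big\|_{r,5}+C\|B\|_{p,5}.$$

*Proof.* Let $\chi$ be a time cutoff that equals $1$ on $I_4$, vanishes near the left end of $I_5$, and has $|\chi'|\le CR^{-2}$. Duhamel's formula gives
$$\nabla(\chi y)=\mathcal K\nabla(\chi y)+\nabla\int^sP_{s-\sigma}\big(\chi f+\chi'y+\operatorname{div}(\chi F)\big)d\sigma,$$
where $\mathcal KG(s)=\nabla\int^sP_{s-\sigma}(\xi\cdot G)\,d\sigma$. The last term obeys the stated bound. This follows from maximal regularity, the estimate $\|\nabla P_\tau\|_{L^r\to L^p}\le C\tau^{-(1+N\lambda)/2}$, and Young's convolution inequality in time.

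The Volterra operator $\mathcal K$ satisfies $\|\mathcal K^n\|\le C^n/\sqrt{n!}$ on both $L^1$ and $L^p$ of $I_5\times\Omega$. Summing its Neumann series finishes the proof. ∎

For two solutions put $e=\eta_1-\eta_2$ and $d=\theta_1-\theta_2$. Subtracting the equations (1.1) gives
$$\begin{aligned}\int(e_t\varphi+\nabla e\cdot\nabla\varphi)={}&-\int(g(\eta_1)-g(\eta_2))\varphi-\int\varphi\,(\alpha'(\eta_1)-\alpha'(\eta_2))\,d\mu_2\\&-\int\varphi\,\alpha'(\eta_1)\,d(\mu_1-\mu_2).\end{aligned}\tag{3.3}$$
Apply (2.3) with $\beta=e\varphi$ and with $\beta=\varphi\alpha'(\eta_1)$. Apply it also directly in (1.1). We obtain
$$e\prec\big((|e|+|d|)(H_1+H_2),\ |e|+|d|\big),\qquad\eta\prec(H,1).\tag{3.4}$$

Use (3.4) for $u(\cdot+h)$ and $u$, and divide by $h$. The resulting functions $A$ and $B$ converge in $L^1_{\rm loc}$ and $L^2_{\rm loc}$ respectively as $h\downarrow0$. Lemma 3.1 with $r=1$ bounds the gradient of $w^h=(\eta(\cdot+h)-\eta)/h$ in $L^p_{\rm loc}$ for some $p>1$. Thus $\nabla w\in L^p_{\rm loc}$. Since $w^h$ is a time average of $w$, we have $\nabla w^h\to\nabla w$ strongly. In the limit,
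$$w\prec(U^2,U).\tag{3.5}$$
In particular, for each $\tau$ and a.e. $s>\tau$,
$$w(s)=P_\tau w(s-\tau)+\int_0^\tau P_\sigma f(s-\sigma)\,d\sigma+\int_0^\tau P_\sigma\operatorname{div}F(s-\sigma)\,d\sigma,\tag{3.6}$$
where $|f|\le C(U^2+|\nabla w|)$ and $|F|\le CU$.

### 3.2. An estimate for $\theta_t$

Put $G=|\nabla w|+|w||\nabla\eta|\in L^1_{\rm loc}$.

**Lemma 3.2.** For $p>2$ and $K\ge0$,
$$\big\|(|v|-C(K+R^{-2}))_+\big\|_{p,1}^p\le C\big\||v||w|^{p-1}1_{\{|w|>K\}}\big\|_{1,2}+C\|G\|_{p/2,2}^{p/2}.$$

*Proof.* Since $(\eta,-\theta)$ is also a solution, it suffices to estimate the positive part of $v$. Let
$$\vartheta=\theta+M+1\in[1,2M+1],\qquad q=v/\vartheta.$$
A tilde denotes evaluation at time $s+h$. Put $q^h=(\tilde\vartheta-\vartheta)/(h\vartheta)$. For $k>0$, put $\kappa(s)=k+4/(s-t_1)$, where $t_1=t-2R^2$. Let $\phi(\sigma)=\min(1,n\sigma_+)$ and $\Psi(\sigma)=\int_0^\sigma\phi$.

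The function $\phi(q^h-\kappa)$ is a nondecreasing Lipschitz function of $\log\tilde\vartheta-\log\vartheta$. So (2.4) with $\beta=\alpha(\eta)$ gives
$$\int\alpha(\eta)\,\phi(q^h-\kappa)(\tilde b\tilde v-bv)\le\int\alpha(\eta)\,\phi(q^h-\kappa)|\nabla(\tilde\ell-\ell)|.$$
Dividing by $h$, we find
$$\int m\,\phi\,\partial_s(\vartheta q^h)\le C\int\phi\,\big(|w^h||\tilde v|+|\nabla w^h|+|w^h||\nabla\eta|\big).$$
Here and in the next identity, $\phi$ and $\Psi$ are evaluated at $q^h-\kappa$. The chain rule gives
$$m\phi\,\partial_s(\vartheta q^h)=\partial_s(m\vartheta\Psi)-m_s\vartheta\Psi+mv\,(q^h\phi-\Psi)+m\vartheta\kappa'\phi.$$
Let $h\downarrow0$ and then $n\to\infty$, in distributions in time. Since $|m_s|\le C|w|$, the function $y=\int m\vartheta(q-\kappa)_+$ satisfies
$$y'+\int_{\{q>\kappa\}}m\vartheta(\kappa q+\kappa')\le C\int_{\{q>\kappa\}}(|w|q+G).$$

We have $\kappa'\ge-\kappa^2/4$, so $\kappa q+\kappa'\ge\frac34kq$ on $\{q>\kappa\}$. For small $c$, the left side absorbs the term $|w|q$ where $|w|\le ck$ and the term $G$ where $G\le ck^2$. Hence
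$$y'+\frac k4\,y\le C\int_{\{|w|>ck\}}|w||v|+C\int_{\{G>ck^2\}}G.$$
Since $(q-\kappa)_+\le q^2/\kappa$, we have $y(s)\le C(s-t_1)\|v(s)\|_2^2$. Thus $\epsilon^{-1}\int_{t_1}^{t_1+\epsilon}y\to0$, and integration over $I_2$ produces no initial term.

After integrating over $I_2$, multiply by $k^{p-3}$ and integrate over $k>K/c$. The right side gives the right side of the lemma. The left side controls $\iint(q-4/(s-t_1)-K/c)_+^p$. Finally, $4/(s-t_1)\le4R^{-2}$ on $I_1$. ∎

### 3.3. Closing the estimates

The next proposition completes the proof of Theorem 3.

**Proposition 3.3.** For all $2\le p<\infty$ we have $U,\nabla w\in L^p_{\rm loc}$, and
$$R^2[U]_{p,5}+R\|\nabla\eta\|_{p,4}\le C\qquad(R\le1,\ t\ge8R^2).\tag{3.7}$$
Moreover $|w(s)|\le C(1+1/s)$ a.e.

*Proof. Step 1: integrability.* Suppose $U\in L^p_{\rm loc}$ with $p\ge2$, as is the case for $p=2$. Put $p_1=p+\frac1{N+2}$. Lemma 3.1, (3.4) and (3.5) give $\nabla\eta\in L^{p_1}_{\rm loc}$ and $\nabla w\in L^{p_1/2}_{\rm loc}$.

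On a compact time interval, the three terms of (3.6) are $O(\tau^{-1/2})$ in $L^\infty$, $O(\tau)$ in $L^{p/2}$, and $O(\tau^{1/2})$ in $L^p$. For large $k$, choose $\tau$ of order $k^{-2}$ so that the first term is at most $k/3$. Chebyshev's inequality gives
$$|\{|w|>k\}|=O\big((\tau/k)^{p/2}+(\tau^{1/2}/k)^p\big)=O(k^{-3p/2}).$$
So $w\in L^r_{\rm loc}$ for all $r<3p/2$. It follows that $w\in L^{p_1}_{\rm loc}$ and $G\in L^{p_1/2}_{\rm loc}$. Also $|v||w|^{p_1-1}\in L^1_{\rm loc}$, because $p_1-1<\frac32(p-1)$. Lemma 3.2 with $K=0$ now gives $v\in L^{p_1}_{\rm loc}$. Iteration proves the first assertion.

*Step 2: uniform bounds.* We may assume $p\ge4(N+2)$. Replace $u$ by $u(\epsilon+\cdot)$ and fix $T$ and $R_0\le1$. By Step 1,
$$X=1+\sup\{R^2[U]_{p,1}:\ R\le R_0,\ 8R^2\le t\le T\}$$
is finite. The constants below do not depend on $\epsilon,T,R_0$.

Fix such a pair $R,t$. Covering by cylinders of scale $R/2$ gives $R^2[U]_{p,5}\le CX$. Lemma 3.1 with $\lambda=0$ gives
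$$\|\nabla\eta\|_{p,4}\le CXR^{-1},\qquad\|\nabla w\|_{p/2,4}+\|G\|_{p/2,4}\le CX^2R^{-3}.\tag{3.8}$$
Thus in (3.6) we have $[f]_{p/2,4}\le CX^2R^{-4}$ and $[F]_{p,4}\le CXR^{-2}$.

Take $\tau=\rho R^2$ with $\rho\le1$. Estimate the first term of (3.6) by (3.2). Estimate the other two by the kernel bounds and Hölder's inequality on a covering by balls of radius $R$. On $I_2\times\Omega$ this gives
$$R^2|w|\le C\Big(\rho^{-1/2}+\rho^{1-\frac{N+2}p}X^2+\rho^{\frac12-\frac{N+2}{2p}}X\Big).$$
The choice $\rho=X^{-3/2}$ yields
$$R^2\|w\|_{L^\infty(I_2\times\Omega)}\le CX^{7/8}.\tag{3.9}$$
Lemma 3.2 with $K=\|w\|_{L^\infty(I_2\times\Omega)}$ and (3.8) now give
$$R^2[v]_{p,1}\le CX^{7/8}+CR^{\frac12-\frac Np}X,\qquad R^2[\nabla\eta]_{p,1}\le CR^{1-\frac Np}X.$$
Therefore $X\le CX^{7/8}+CR_0^{1/4}X$. Fixing $R_0$ small, we obtain $X\le C$.

Let $\epsilon\to0$ and $T\to\infty$. The remaining assertions follow from (3.8), (3.9), and a covering argument when $R>R_0$. ∎

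## 4. Uniqueness and extinction

### 4.1. Uniqueness

Let $u_1,u_2$ be solutions with the same datum. Define $e,d$ as before, and in this subsection write $H=H_1+H_2$. By Proposition 3.3, $|\partial_t\log m_1|\le C_1/t$ for $t\le1$. Fix
$$p=\max(4,4C_1),\qquad\bar p=p(N+2)/2.$$
For $t\le1$ take $R^2=t/8$, so that $I_4=(t/2,t)$. Put
$$E(t)=\sup_{s\le t}\|e(s)\|_p,\quad D(t)=\sup_{s\le t}\|d(s)\|_p,\quad Z=E+D,\quad\delta(t)=R^2[H]_{\bar p,4}.$$
Then $Z(0+)=0$, and $\delta\le C$ by (3.7).

**Step 1: estimates for $e$.** Test (3.3) with $\zeta^2|e|^{p-2}e$. The second term on the right is nonpositive, because $\alpha'$ is nondecreasing. By (2.3) and Young's inequality,
$$\frac d{ds}\int\zeta^2|e|^p+c\int\zeta^2\big|\nabla|e|^{p/2}\big|^2\le C\int\Big((\zeta^2+|\nabla\zeta|^2)|e|^p+\zeta^2|d|^p+\zeta^2|d||e|^{p-1}H\Big).\tag{4.1}$$
Cover $\Omega$ by balls $B_{R/2}(x_j)$ whose doubles have bounded overlap, and let $\zeta_j$ be corresponding cutoffs. Put $y_j=\zeta_j|e|^{p/2}$ and
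$$\mathcal V=\sum_j\Big(\sup_{I_4}\|y_j\|_2^2+\int_{I_4}\|\nabla y_j\|_2^2\Big).$$
Apply Hölder's inequality on each ball, together with the embedding $L^\infty L^2\cap L^2H^1\subset L^{2(N+2)/N}$. For any $f$ this gives $\|ef\|_{p,4}\le C[f]_{\bar p,4}\mathcal V^{1/p}$.

Integrating (4.1) for each $\zeta_j$ and summing, with $Z=Z(t)$, we get
$$\mathcal V\le CZ^p+CZ^{p-1}R^2\|eH\|_{p,4}\le CZ^p+CZ^{p-1}\mathcal V^{1/p}.$$
Hence $\mathcal V\le CZ^p$, which proves the first of the two estimates
$$\|ef\|_{p,4}\le C[f]_{\bar p,4}Z(t),\qquad\|\nabla e\|_{p,4}\le CR^{-3/2}Z(t).\tag{4.2}$$
The second follows from (3.4) and Lemma 3.1 with $\lambda=1/(2N+4)$, since
$$\|(|e|+|d|)H\|_{r,5}\le CZ\|H\|_{2N+4,5}\le CR^{-2}Z.$$

Now (4.1) with $\zeta=1$ gives
$$E(t)^p\le E(t/2)^p+CZ(t)^{p-1}\big(tZ(t)+D(t)\big).$$
Sum over dyadic times and absorb the term containing $tZ$. For small $t$ we obtain
$$Z(t)\le C\sum_{j\ge0}D(2^{-j}t).\tag{4.3}$$

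**Step 2: estimates for $d$.** Let $t\le t_0$ and put $\varepsilon=\Lambda\sup_{s\le t_0}\delta(s)+t_0^{1/4}$. We use (2.4) with $h$ the identity and $\phi(d)=|d|^{p-2}d$, for two different weights.

The weight $\beta=1/b_1$ gives
$$\frac d{ds}\|d\|_p\le C\big(\Lambda\|eH\|_p+\|\nabla\eta_1\|_p+\|\nabla\eta_2\|_p\big).$$
Integrate over dyadic intervals and use (3.7) and (4.2). This yields
$$D(t)\le C\sqrt t+C\varepsilon\sum_{j\ge0}Z(2^{-j}t).\tag{4.4}$$

For the weight $\beta=\alpha(\eta_1)$ we have
$$\operatorname{div}(\beta z_1)-\operatorname{div}(\beta z_2)=m_1d_t+\beta(b_1-b_2)v_2-\beta z_2\cdot\nabla(\ell_1-\ell_2).$$
Since $C_1/p\le1/4$, the function $y=(\int m_1|d|^p)^{1/p}$ satisfies
$$y'\le\frac y{4s}+C\big\|\Lambda|e|H+|\nabla e|+|e||\nabla\eta_1|\big\|_p.$$
By (3.7), $R^2[\nabla\eta_i]_{\bar p,4}\le CR^{1-N/\bar p}\le CR^{1/2}$. So by (4.2) the last term has integral at most $C\varepsilon Z(t)$ over $(t/2,t)$. If $D(s)=O(\sqrt s)$, then $s^{-1/4}y(s)\to0$ as $s\to0$, and integration gives
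$$D(t)\le C\varepsilon\sum_{j\ge0}2^{j/4}Z(2^{-j}t).\tag{4.5}$$

**Step 3: $\varepsilon$ can be made small.** In case 1 we have $\Lambda=0$, so it suffices to take $t_0$ small.

In case 2, use Lemma 2.2 with $r=R$. Inequality (2.6) with $f=\theta_0$ gives
$$R^{-2}\int_0^{R^2}Y\le C|D\theta_0|(B_{2R}(x))+CR^{N-1}.$$
Integrate (2.7) from $s$ to $8R^2$, average over $s\in(0,R^2)$, and use (2.5). We obtain
$$R^4[v_i]_{2,4}^2\le C\sup_xR^{2-N}|D\theta_0|(B_{2R}(x))+CR.$$
Interpolate this with $R^2[v_i]_{2\bar p,4}\le C$. The other terms of $H$ contribute $O(R^{1/2})$ to $\delta$. Hence $\limsup_{t\to0}\delta(t)\le C\Theta(\theta_0)^\sigma$ for some $\sigma=\sigma(\bar p)>0$. So $\varepsilon$ is as small as required if $\varepsilon_*$ and then $t_0$ are small.

**Step 4: conclusion.** Put $\gamma=1/(2p)$. We first note that $D(t)=O(t^\gamma)$. In case 1 this follows from (4.4), whose sum is absent when $\Lambda=0$. In case 2, (2.5) and (2.6) with $\zeta=1$, $f=\theta_0$ give $\|\theta_i(t)-\theta_0\|_2^2=O(\sqrt t)$, and $d$ is bounded.

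Therefore
$$W_\tau=\sup_{t\le t_0}\frac{D(t)}{\sqrt t+\tau t^\gamma}$$
is finite for $\tau>0$. By (4.3) and (4.4), $W_\tau\le C+C\varepsilon W_\tau$ with $C$ independent of $\tau$. For small $\varepsilon$, letting $\tau\to0$ shows that $W_0<\infty$.

Now (4.5) applies. Together with (4.3) it gives $W_0\le C\varepsilon W_0$. Thus $W_0=0$, and $u_1=u_2$ on $[0,t_0]$ by (4.3).

By (2.8), every solution has $\Theta(\theta(T))=0$ for every $T>0$. So two solutions that agree at $T$ agree on a right neighbourhood of $T$. By continuity they agree for all later times. ∎

### 4.2. Compactness

The next lemma gives the continuous dependence in Theorem 1. It is also used in Section 5.

**Lemma 4.1.** If $u^n$ are solutions and $u^n(0)\to u_0$ in $L^2$, then a subsequence converges in $C_{\rm loc}([0,\infty);L^2)$ to a solution with datum $u_0$.

*Proof.* By Lemma 2.2 and (1.3), the energies are bounded in $L^1_{\rm loc}[0,\infty)\cap L^\infty_{\rm loc}(0,\infty)$, and $u^n_t$ is bounded in $L^2_{\rm loc}$. By Arzelà–Ascoli, a subsequence converges to some $u$ in $C_{\rm loc}((0,\infty);L^2)$.

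For smooth $f$ with $|f|\le M$ and for $t\le1$, (2.6) and Duhamel's formula give
$$\|\theta^n(t)-f\|_2^2+c\int_0^t\mu^n(\Omega)\le\|\theta^n(0)-f\|_2^2+C_f\sqrt t,$$
$$\|\eta^n(t)-P_t\eta^n(0)\|_1\le Ct+C\int_0^t\mu^n(\Omega).$$
Choosing $f$ close to $\theta_0$ shows equicontinuity at $t=0$. So the convergence is uniform up to $t=0$.

Test (3.3) with $\eta^n-\eta^k$ and use (2.3). This gives
$$\|\nabla(\eta^n-\eta^k)\|_2^2\le C\|u^n-u^k\|_2\,(\|U^n\|_2+\|U^k\|_2).$$
Hence $\nabla\eta^n\to\nabla\eta$ in $L^2_{\rm loc}$.

We may assume $z^n\to z$ weakly-$*$. Then $\operatorname{div}(\beta z^n)\rightharpoonup\operatorname{div}(\beta z)$ in $L^2_{\rm loc}$ for $\beta\in\mathcal W$. The identity defining $z^n$ passes to the limit, so inequality (2.1) holds for $z$. On each compact interval $J\subset(0,\infty)$,
$$\int_J\mu(\Omega)\le\liminf\int_J\mu^n(\Omega)=-\lim\int_J\!\int\theta^n\operatorname{div}z^n=-\int_J\!\int\theta\operatorname{div}z.$$
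So for a.e. $t$ equality holds in (2.1) with $f=\theta$ and $\beta=1$. As in Lemma 2.1, it then holds for all $\beta$. The choice $\beta=\alpha(\eta)$ gives (1.2).

Finally, write the last term of (1.1) as $-\int\theta^n\operatorname{div}(\varphi\alpha'(\eta^n)z^n)$. In this form it passes to the limit after integration in time, which proves (1.1). ∎

### 4.3. Proof of Theorem 4

Let $\bar\theta$ be the spatial mean of $\theta$. Inequality (1.2) with $f=\bar\theta$ and the Sobolev–Poincaré inequality give
$$c\,\mu(\Omega)\le\|v\|_N\|\theta-\bar\theta\|_{N/(N-1)}\le C\|v\|_N\,\mu(\Omega).$$
Hence $\|v(t)\|_N\ge c$ at a.e. time at which $\theta(t)$ is nonconstant.

Let $J=(n,n+1)$ with $n\ge7$. By (3.7), $\|v\|_{L^{2N}(J\times\Omega)}\le C$. If $\theta$ is nonconstant throughout $J$, interpolation gives $\|v\|_{L^2(J\times\Omega)}\ge c$. On the other hand, Lemma 2.2 and (1.3) give $\int_7^\infty\|v\|_2^2\le C$. So $\theta(t_*)$ is constant for some $t_*\le T_*$.

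This constant, paired with the solution of $\eta_t-\Delta\eta+g(\eta)=0$ starting from $\eta(t_*)$, is a solution for $t\ge t_*$. By Theorem 1 it coincides with $u$. ∎

## 5. Non-uniqueness: proof of Theorem 2

The orientation $\theta_0$ will oscillate with wavelength of order $r^2$ at distance $r$ from a small set $\Sigma$. The mobility will make these oscillations decay quickly where $\eta$ is close to $1$, and slowly where $\eta$ is slightly smaller. In the first solution they disappear before they can lower $\eta$ much. In the second they persist, and this keeps $\eta$ low enough to slow the decay at the next scale.

Take $M=1$ and put $\psi=1-\eta$. For any choice of $\alpha_0$,
$$\psi(t)=e^{-t}P_t\psi(0)+2\int_0^te^{-(t-s)}P_{t-s}\big(\eta\mu(s)\big)\,ds.\tag{5.1}$$
For $s<t/2$, use the Gaussian upper bound and the first estimate in (2.8) with $r=\sqrt t$. For $s>t/2$, use (3.1). This gives
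$$\psi(t)\le\|\psi(0)\|_\infty+K\bar b+C\sqrt t\qquad(t\le1),\tag{5.2}$$
where $K>0$ depends *only on* $\Omega$.

**Parameters.** We choose the following in order.

1. A nonzero $\chi\in C_c^\infty(\mathbb R^N)$ supported in $\{|x-e_1|<1/4\}$, with $0\le\chi\le1$. Put $c_1=\frac15\int\chi^2$ and $A=(20/c_1)^{1/2}$.
2. An integer $L\ge2$ depending only on $\Omega$ and $\chi$, specified below. Put $\lambda=4^{L+1}A^2$.
3. A number $a\in(0,1)$ with $K\lambda a\le1/8$. In particular $3Ka\le1/8$.
4. A smooth $b:\mathbb R\to[a,\lambda a]$ with $b(\eta)=a$ for $\eta\ge1-2Ka$ and $b(\eta)=\lambda a$ for $\eta\le1-3Ka$. Put $\alpha_0=b\alpha$.

**The datum.** Assume $0\in\Omega$ and let $r_j=2^{-j}$. For $j\ge j_0$ put
$$\Sigma_j=\{0\}^2\times\Big\{\sum_{k=j_0+1}^j\omega_k2^{-k}:\ \omega_k\in\{0,1\},\ \omega_k=0\text{ if }L\mid k\Big\}^{N-2},\qquad\Sigma=\bigcup_j\Sigma_j.$$
For $N=2$ this means $\Sigma_j=\{0\}$.

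The *descendants* in $\Sigma_j$ of a point of $\Sigma_i$ are the points obtained by appending digits. They lie within distance $\sqrt Nr_i$ of that point. Let $n_{ij}$ be the number of multiples of $L$ in $(i,j]$. Then
$$(\text{number of descendants in }\Sigma_j)\cdot r_j^{N-2}=2^{-n_{ij}(N-2)}\,r_i^{N-2}.\tag{5.3}$$
Define
$$\theta_0=\sum_{j\ge j_0}\sum_{y\in\Sigma_j}\varphi_{j,y},\qquad\varphi_{j,y}(x)=\chi\Big(\frac{x-y}{r_j}\Big)\sin\frac{ax_1}{r_j^2}.$$
The balls $B_{j,y}=B_{r_j/4}(y+r_je_1)$ containing the supports are disjoint. For $j_0$ large they lie, together with $\Sigma$, in a compact subset of $\Omega$. Thus $|\theta_0|\le1$.

We have $|\nabla\varphi_{j,y}|\le Cr_j^{-2}$. If $N\ge3$, the quantities (5.3) are summable in $j$, so $\theta_0\in W^{1,1}$. They also show that the levels $j\ge i$ contribute at most $Cr_i^{N-2}$ to $\int_{B_{r_i}(x)}|\nabla\theta_0|$. The levels $j<i$ do the same by the pointwise gradient bound. Hence $\Theta(\theta_0)<\infty$.

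**The first solution.** By [15], there is a solution with datum $(1,\theta_0)$ for the mobility $a\alpha$. By (5.2), it satisfies
$$\psi\le2Ka\quad\text{on }[0,t_1]\times\Omega\tag{5.4}$$
for some $t_1>0$. On this interval it is therefore also a solution for the mobility $\alpha_0=b\alpha$.

Continue it from $u(t_1)$ using [15] with mobility $\alpha_0$. Since $\mathcal F(u(t_1))<\infty$, identity (1.3) shows that the concatenation has the regularity required of a solution.

**The second solution.** Let $u^n$ be a solution for the mobility $\alpha_0$ with
$$\theta^n(0)=\theta_0,\qquad\psi^n(0)=\tfrac14\,1_{\{\operatorname{dist}(\cdot,\Sigma)<1/n\}}.$$
We omit the index $n$. Below, $t_0>0$ is small and independent of $n$. By (5.2), $\eta\ge1/2$ on $[0,t_0]$. Consider the statement
$$(\mathrm P_T)\qquad\psi(s,x)\ge3Ka\quad\text{for a.e. }(s,x)\text{ with }s\le T\text{ and }\operatorname{dist}(x,\Sigma)\le A\sqrt s.$$
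Since $\psi(s)\ge e^{-s}P_s\psi(0)$ and $3Ka\le1/8$, it holds for some $T>0$ depending on $n$. We show that $(\mathrm P_T)$ implies $(\mathrm P_{\min(2T,t_0)})$.

*The oscillations persist.* Assume $(\mathrm P_T)$. Let $r=r_j\le\sqrt{t_0}$, $\varphi=\varphi_{j,y}$, $B=B_{j,y}$, and
$$s\le\min(T,\lambda r^2/A^2).$$
Points of $B$ lie within $2r$ of $\Sigma$. So $b(\eta)=\lambda a$ on $B$ at times between $4r^2/A^2$ and $T$. Consequently
$$\int_0^s\frac{d\sigma}{b(\eta(\sigma,x))}\le\frac{5r^2}{aA^2}\qquad\text{for a.e. }x\in B.$$
Lemma 2.1 with $\beta=1/b$ and $f=\varphi$ gives
$$\frac d{d\sigma}\int\theta\varphi\ge-\int\frac{|\nabla\varphi|}{b}-C\int_B|\nabla\eta|.$$
For small $t_0$ we have $|\nabla\varphi|\le2a/r^2$. By the Riemann–Lebesgue lemma we also have $\int\theta_0\varphi=\int\varphi^2\ge2c_1r^N$. By (2.5), $\int_0^s\int_B|\nabla\eta|\le Cr^{N+1}$. Since $|B|\le r^N$, it follows that
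$$\int\theta(s)\varphi\ge\big(2c_1-10A^{-2}-Cr\big)r^N\ge c_1r^N.$$
Let $\omega=\chi((x-y)/r)\cos(ax_1/r^2)$. Then $|\omega|\le1$ and $-\partial_1\omega=ar^{-2}\varphi+O(1/r)$ on $B$. Hence, for small $t_0$,
$$\mu(s,B)\ge-\int\theta(s)\,\partial_1\omega\ge\tfrac12c_1a\,r^{N-2}.\tag{5.5}$$

*They keep $\eta$ low.* Let $t\le\min(2T,t_0)$ and $\operatorname{dist}(x,\Sigma)\le A\sqrt t$. Choose $i\ge j_0$ with $r_i\le\sqrt t<2r_i$, and choose $y_0\in\Sigma_i$ with $|x-y_0|\le(A+\sqrt N+1)\sqrt t$.

For $s\in(t/4,t/2)$ and $i<j\le i+L$, we have $s\le T$ and $s\le4^{L+1}r_j^2=\lambda r_j^2/A^2$. So (5.5) applies to all descendants of $y_0$ at these $L$ levels. Here $n_{ij}\le1$, and (5.3) gives
$$\mu\big(s,B_{(A+2\sqrt N+3)\sqrt t}(x)\big)\ge\tfrac12c_1aL\,(\sqrt t/4)^{N-2}.$$
Insert this in (5.1), and use $\eta\ge1/2$ and the Gaussian lower bound. We obtain
$$\psi(t,x)\ge c_2La,$$
where $c_2>0$ depends only on $\Omega$ and $\chi$. We now specify $L$ by requiring $c_2L\ge3K$. This proves the implication.

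By induction, every $u^n$ satisfies $(\mathrm P_{t_0})$. Since $\Sigma$ lies in a hyperplane, $u^n(0)\to(1,\theta_0)$ in $L^2$. Lemma 4.1 gives a solution with datum $(1,\theta_0)$ that satisfies $(\mathrm P_{t_0})$. By (5.4), it differs from the first solution.

Both solutions satisfy $|\theta|\le\|\theta_0\|_\infty$, if the $u^n$ are taken from [15], and both satisfy (1.3). They are therefore energy-dissipative. ∎

## References

1. F. Andreu, V. Caselles, J. I. Díaz, J. M. Mazón, *Some qualitative properties for the total variation flow*, J. Funct. Anal. 188 (2002), 516–547.
2. F. Andreu, V. Caselles, J. M. Mazón, *Parabolic Quasilinear Equations Minimizing Linear Growth Functionals*, Birkhäuser, 2004.
3. H. Antil, S. Kubota, K. Shirakawa, N. Yamazaki, *Optimal control problems governed by 1-D Kobayashi–Warren–Carter type systems*, Math. Control Relat. Fields 11 (2021), 253–289; see also arXiv:2106.13373.
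4. H. Antil, D. Mizuno, K. Shirakawa, *Well-posedness of a pseudo-parabolic KWC system in materials science*, SIAM J. Math. Anal. 56 (2024), 6422–6445.
5. H. Antil, D. Mizuno, K. Shirakawa, N. Ukai, *Well-posedness of pseudo-parabolic gradient systems with state-dependent dynamics*, arXiv:2512.15164.
6. Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981; *Completely accretive operators*, in Semigroup Theory and Evolution Equations, Dekker, 1991.
7. S. D. Eidel'man, S. D. Ivasishen, *Investigation of the Green matrix for a homogeneous parabolic boundary value problem*, Trans. Moscow Math. Soc. 23 (1970), 179–242.
8. Y. Giga, H. Kuroda, J. Okamoto, K. Sakakibara, *From the Kobayashi–Warren–Carter model to the Potts model in image analysis*, arXiv:2612.04984.
9. P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).
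10. R. Haller-Dintelmann, J. Rehberg, *Maximal parabolic regularity for divergence operators including mixed boundary conditions*, J. Differential Equations 247 (2009), 1354–1396.
11. A. Ito, N. Kenmochi, N. Yamazaki, *A phase-field model of grain boundary motion*, Appl. Math. 53 (2008), 433–454.
12. R. Kobayashi, J. A. Warren, W. C. Carter, *A continuum model of grain boundaries*, Physica D 140 (2000), 141–150.
13. D. Mizuno, K. Shirakawa, *Well-posedness of parabolic KWC-systems with variable-dependent mobilities*, arXiv:2512.06723.
14. S. Moll, K. Shirakawa, *Existence of solutions to the Kobayashi–Warren–Carter system*, Calc. Var. Partial Differential Equations 51 (2014), 621–656.
15. S. Moll, K. Shirakawa, H. Watanabe, *Energy dissipative solutions to the Kobayashi–Warren–Carter system*, Nonlinearity 30 (2017), 2752–2784; numbering as in arXiv:1702.04033.
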